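\documentclass[a4paper,10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xt}{\widetilde X}
\newcommand{\md}{\underline d}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\begin{document}
\begin{center}
{\bf\large Linear series of maximal dimension on semistable curves.}

Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract.}
The largest value of $h^0(X,L)$, for a balanced line bundle $L$ of degree $d$ on a semistable curve $X$ of genus $g$, is computed in closed form for every $g$ and $d$. For stable curves without separating nodes, Caporaso's Clifford theorem in degree at most $4$ is extended to a bound valid in all degrees. This bound is attained if $g\geq 4d^2$, and for almost all $(g,d)$ when $d$ and $g/d$ are large. Sharp bounds are also obtained for $3$-connected curves. As an application, the degrees in which Clifford's inequality holds are determined for each value of the connectivity.

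\tableofcontents

\section{Introduction and preliminaries}

On a reducible curve the total degree of a line bundle puts no bound on the number of its sections. A bound does exist for balanced line bundles, which make up the compactified Picard scheme of \cite{Ca94}. So there is a well defined number
$$
M(g,d):=\max\{h^0(X,L):\ X \text{ semistable of genus } g,\ L \text{ balanced of degree } d\},
$$
whose analogue for smooth curves is given by the theorems of Riemann and Clifford. The purpose of this paper is to compute it.

The problem was first studied by L.~Caporaso in \cite{Ca}. She showed that $M(g,d)$ has its classical value for $d\leq 0$ and for $d\geq 2g-2$. In between, she proved Clifford's inequality $h^0(X,L)\leq d/2+1$ for curves with two components, and for stable curves without separating nodes if $d\leq 4$. Her examples show that it can fail in every positive degree when there are separating nodes, and from degree $5$ on when there are none.

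Later work has mostly dealt with other classes of multidegrees. For multidegrees between those of $\OO_X$ and $\omega_X$, M.~Franciosi and E.~Tenni \cite{FT} proved Clifford's inequality on $4$-connected curves, and K.~Christ \cite{Ch} found the sharp bound on every semistable curve. Christ's bound applies to stable multidegrees of total degree $g-1$, but, as he shows, not to balanced multidegrees in general. Multidegrees satisfying Clifford's inequality in a given degree class are the subject of \cite{CLM} and \cite{BCM}, and general line bundles of a given multidegree are treated in \cite{Ch2}. As far as we know, $M(g,d)$ had not been determined for $0<d<2g-2$.

By duality it is enough to consider $0<d\leq g-1$. Our main result, Theorem~\ref{main}, says that $M(g,d)=d+1$ if $e:=g-1-d$ is zero or divides $d$, and that otherwise
$$
M(g,d)=\max\left\{d+1,\ \fl{\frac{\mu g}{\mu+1}}\right\},\qquad \mu=n+\frac1{\ce{e/(2r)}},
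$$
where $d=ne+r$ with $0<r<e$. In particular, for $d\geq 2$ the best bound independent of the genus is $2d-1$.

Next we consider stable curves without separating nodes. By Theorem~\ref{conn}, a balanced line bundle on such a curve satisfies
$$
h^0(X,L)\leq\max\left\{\frac d2+1,\ \frac{g-1+2d}{\ce{(g-1)/d}+3}\right\}.
$$
The second term is smaller than $d$, so for $d\leq 4$ this is Caporaso's theorem. The integer part of the right side is the exact maximum if $g\geq 4d^2$, and also for a proportion of the pairs $(g,d)$ which tends to $1$ as $d$ and $g/d$ grow (Theorem~\ref{sharp}). The same two theorems treat $3$-connected curves, and curves with exceptional components.

In the last section we list the degrees in which Clifford's inequality holds on all $k$-connected stable curves; for $k=3$ they are $d\leq 10$ and $d=12$ (Corollary~\ref{range}). For $2$-connected and $3$-connected curves we do not have a closed formula for the maximum that covers every pair $(g,d)$. We show, however, that it is always given by an explicit finite combinatorial expression (Theorem~\ref{open}).

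The method is to localize twice: first on the subcurve which supports the sections of $L$, and then, inside it, on the subcurve which supports the sections of the residual bundle. The extremal curves are elaborations of the counterexamples in \cite[\S 4.3]{Ca}.

\medskip
\noindent{\it Conventions.}
The ground field is algebraically closed, of any characteristic. Curves are reduced, projective and nodal, and $X$ is a connected curve of arithmetic genus $g\geq2$. A subcurve $Z\subseteq X$ is a union of irreducible components. Its arithmetic genus is $g_Z$, and $Z^c$ is the union of the other components. For subcurves with no common component, $Z\cdot V$ is the number of points of $Z\cap V$. We put
$$
\delta_Z:=Z\cdot Z^c,\qquad w_Z:=\deg_Z\omega_X=2g_Z-2+\delta_Z .
$$
These two numbers are always computed in $X$. For a line bundle $L$ of degree $d$ we write $L_Z$ for its restriction to $Z$, and $d_Z=\deg L_Z$.

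The curve $X$ is semistable (resp.\ stable) if $w_C\geq0$ (resp.\ $w_C>0$) for every component $C$. The components with $w_C=0$ are called exceptional. They are smooth and rational with $\delta_C=2$, and contracting them gives the stabilization of $X$. A line bundle on a semistable curve is {\it balanced} if it has degree $1$ on every exceptional component and
\begin{equation}\label{bal}
|d_Z-t\,w_Z|\leq \delta_Z/2\quad\text{for every }Z\subseteq X,\qquad\text{where } t:=\frac d{2g-2}.
\end{equation}
This forces the exceptional components to be pairwise disjoint. A stable curve is {\it $k$-connected} if $\delta_Z\geq k$ for every nonempty $Z\subsetneq X$. Thus ``$2$-connected'' means ``without separating nodes''. A section is {\it regular} if it does not vanish identically on any component.

\subsection{Balanced line bundles and duality}
Let $X$ be semistable with pairwise disjoint exceptional components, and let $L$ have degree $1$ on each of them. Let $\Xt$ be the union of the non-exceptional components. The kernel of $L\to L_{\Xt}$ is a sum of sheaves $\OO_{\PP}(-1)$, so $L$ and $L_{\Xt}$ have the same cohomology. For $Z\subseteq\Xt$ let $Z'$ be the complementary subcurve in $\Xt$, and set
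$$
L^Z:=L_Z(-Z\cap Z'),\qquad \chi_Z:=\chi(L^Z),\qquad u_Z:=w_Z+2\chi_Z=2\deg L^Z+\delta_Z .
$$
So $L^Z$ is the kernel of $L_{\Xt}\to L_{Z'}$, and $u_{\Xt}=2d$.

\begin{lemma}\label{dual}
\begin{enumerate}[(i)]
\item $L$ is balanced if and only if $u_Z\leq 2t\,w_Z$ for every $Z\subseteq \Xt$.
\item If $L$ is balanced, there is a balanced $L^*$ of degree $2g-2-d$ on $X$ with $h^0(X,L^*)=h^0(X,L)+g-1-d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to complements, we see that (\ref{bal}) amounts to $2d_T-\delta_T\leq 2t\,w_T$ for all $T\subseteq X$. Adding an exceptional component $E$ to $T$ leaves $w_T$ unchanged and increases $2d_T-\delta_T$ by $2E\cdot T$. Hence, among the subcurves $T$ with non-exceptional part $Z$, the maximum of $2d_T-\delta_T$ is $2d_Z-\delta_Z+2(\delta_Z-Z\cdot Z')=u_Z$. This proves (i).

Let $L^*$ restrict to $\omega_{\Xt}\otimes L_{\Xt}^{-1}$ on $\Xt$ and have degree $1$ on the exceptional components. By Serre duality on $\Xt$ it has the required degree and number of sections. We have $(L^*)^Z=\omega_Z\otimes L_Z^{-1}$, whose Euler characteristic is $-\chi(L_Z)=\chi_{Z'}-(d-g+1)$. So the invariant $u_Z$ of $L^*$ equals
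$$
2w_Z+u_{Z'}-2d\ \leq\ 2w_Z+2t\,w_{Z'}-2d=2(1-t)w_Z ,
$$
and $L^*$ is balanced by (i).
\end{proof}

\begin{remark}\label{check}
We shall verify (\ref{bal}) in one of two ways.
\begin{enumerate}[(A)]
\item If $X$ is of compact type, it suffices to check it for one of the two tails determined by each node. Indeed, it then holds for all tails, and the complement of a connected $Z$ is a disjoint union of $\delta_Z$ tails.
\item If the components of $X$ are smooth, it suffices to assign opposite numbers in $[-\frac12,\frac12]$ to the two branches of each node, so that the numbers on each component $C$ add up to $d_C-t\,w_C$. Indeed, in the sum over $Z$ only the nodes of $Z\cap Z^c$ contribute.
\end{enumerate}
\end{remark}

\subsection{The support of the global sections}\label{supp}
Let $L$ be balanced of degree $d$ with $0<d\leq g-1$, and put $e:=g-1-d$. By Lemma~\ref{dual}(i), for every nonempty $Z\subseteq \Xt$ we have
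\begin{equation}\label{neg}
\chi_Z\leq0,\qquad\text{and}\qquad \chi_Z\leq-1\ \text{ if } e>0 .
\end{equation}
Consider the union of the components of $\Xt$ on which some section of $L$ is not identically zero, and let $Y_1,\dots,Y_m$ be its connected components. Then $H^0(X,L)=\bigoplus_i H^0(L^{Y_i})$, and a general section of $L^{Y_i}$ is regular. We set
$$
a_i:=h^0(L^{Y_i})\geq1,\qquad b_i:=-\chi_{Y_i}\geq 0,
$$
and abbreviate $g_{Y_i},\delta_{Y_i},w_{Y_i},u_{Y_i}$ to $g_i,\delta_i,w_i,u_i$. Thus $w_i=u_i+2b_i$.

A regular section embeds $\OO_{Y_i}$ in $L^{Y_i}$ with cokernel of length $\deg L^{Y_i}$, so $a_i\leq\deg L^{Y_i}+1$. This can be written in either of the forms
\begin{equation}\label{triv}
a_i+b_i\leq g_i,\qquad\qquad u_i\geq 2a_i-2+\delta_i .
\end{equation}
The inequality $u_i\leq 2t\,w_i$ gives
\begin{equation}\label{slope}
e\,u_i\leq 2d\,b_i,\qquad\qquad \sum_i u_i\leq 2d .
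\end{equation}

The rest of this subsection is needed only from Section~\ref{sconn} on. For curves without separating nodes the next lemma is contained in \cite[Theorem A]{FT}. Our proof is the classical one, carried out on a partial normalization.

\begin{lemma}\label{cl}
Let $P$ be a line bundle on a connected curve $W$. If $P$ and $\omega_W\otimes P^{-1}$ both have regular sections, then $h^0(P)+h^1(P)\leq g_W+1$.
\end{lemma}
\begin{proof}
Let $F\subseteq P$ be the subsheaf generated by the global sections. Then $P/F$ has finite length $\lambda$, and $h^0(F)=h^0(P)$, $h^1(F)=h^1(P)+\lambda$. Let $\nu:W'\to W$ be the normalization at the nodes where $F$ is not invertible. There are at most $\lambda$ of them, so $h^0(\OO_{W'})\leq\lambda+1$. Also $h^0(\omega_{W'})=h^1(\OO_{W'})\leq g_W$.

We have $F=\nu_*P'$ for a globally generated line bundle $P'$. Put $Q=\omega_{W'}\otimes P'^{-1}$. By duality $H^0(Q)=\operatorname{Hom}(F,\omega_W)\supseteq\operatorname{Hom}(P,\omega_W)$, so $Q$ has a regular section. Choose a section of $P'$ having no zero in common with it. The Koszul complex of the two sections,
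$$
0\to\OO_{W'}\to P'\oplus Q\to\omega_{W'}\to0,
$$
is exact. Therefore $h^0(P)+h^1(P)+\lambda=h^0(P')+h^0(Q)\leq\lambda+1+g_W$.
\end{proof}

We combine this with a form of the ``automatic adjunction'' of \cite[Lemma 2.4]{CFHR}.

\begin{lemma}\label{dec}
Let $P$ be a line bundle with a regular section on a curve $Y$. There is a possibly empty family of pairwise disjoint connected subcurves $W_j\subseteq Y$ such that the degrees $p_j=\deg P_{W_j}$ satisfy $0\leq p_j\leq 2g_{W_j}-2$ and
$$
h^0(P)\leq\chi(P)+\sum_j\left(g_{W_j}-\ce{p_j/2}\right).
$$
\end{lemma}
\begin{proof}
Take the union of the components on which some section of $\omega_Y\otimes P^{-1}$ is not identically zero, and let the $W_j$ be its connected components. By adjunction,
$$
H^0(\omega_Y\otimes P^{-1})=\bigoplus_jH^0(\omega_{W_j}\otimes P_{W_j}^{-1}),
$$
so $h^1(P)=\sum_j h^1(P_{W_j})$. Both $P_{W_j}$ and $\omega_{W_j}\otimes P_{W_j}^{-1}$ have regular sections. This bounds $p_j$, and Lemma~\ref{cl} with Riemann--Roch gives $2h^1(P_{W_j})\leq 2g_{W_j}-p_j$.
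\end{proof}

Apply Lemma~\ref{dec} to $P=L^{Y_i}$, and let $V$ be the union of the components of $Y_i$ lying in no $W_j$. The kernel of $P\to\bigoplus_j P_{W_j}$ is $L^V$, so $\chi_{Y_i}=\chi_V+\sum_j(p_j+1-g_{W_j})$. We obtain
\begin{equation}\label{dec1}
2a_i\leq\chi_{Y_i}+\chi_V+\sum_j(g_{W_j}+1),\qquad\text{with } g_{W_j}\geq1 .
\end{equation}
Since $2g_{W_j}+2=w_{W_j}+4-\delta_{W_j}$, this is the same as
\begin{equation}\label{dec2}
4a_i\leq u_i+(2\chi_V-w_V)+\sum_j(4-\delta_{W_j}).
\end{equation}

\section{The maximal dimension in all degrees}

By \cite[\S4.1]{Ca} we have $M(g,d)=0$ for $d<0$ and $M(g,0)=1$. By Lemma~\ref{dual},
$$
M(g,2g-2-d)=M(g,d)+g-1-d .
$$
The following theorem therefore determines $M(g,d)$ for every $d\in\Z$.

\subsection{The formula}
\begin{thm}\label{main}
Let $g\geq2$ and $0<d\leq g-1$, and set $e=g-1-d$.
\begin{enumerate}[(i)]
\item If $e=0$ or $e$ divides $d$, then $M(g,d)=d+1$.
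\item Otherwise write $d=ne+r$ with $0<r<e$, and set $q=\ce{e/(2r)}$ and $\mu=n+1/q$. Then
$$
M(g,d)=\max\left\{d+1,\ \fl{\frac{\mu g}{\mu+1}}\right\}.
$$
\end{enumerate}
If $g\geq3$, the maximum is attained on a stable curve of compact type.
\end{thm}
\begin{proof}
{\bf Step 1.} {\it The upper bound.}

Let $L$ be balanced on $X$, and use the notation of \ref{supp}. If some $Y_i$ equals $X$, then $h^0(X,L)\leq d+1$ by (\ref{triv}). So assume $\delta_i\geq1$ for all $i$. Put $A=\sum a_i=h^0(X,L)$ and $B=\sum b_i$. The $Y_i$ are disjoint, so $H^1(\OO_X)$ surjects onto $\bigoplus H^1(\OO_{Y_i})$. Hence, by (\ref{triv}),
\begin{equation}\label{AB}
A+B\leq\sum g_i\leq g .
\end{equation}
If $e=0$ this gives $A\leq g=d+1$. Let $e>0$. By (\ref{triv}) we have $u_i\geq 2a_i-1$, so (\ref{slope}) yields
\begin{equation}\label{adm}
a_i\leq \frac de\,b_i+\frac12 .
\end{equation}
If $e$ divides $d$ it follows that $a_i\leq db_i/e$, and (\ref{AB}) gives $A\leq dg/(g-1)\leq d+1$.

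In case (ii) we claim that $a_i\leq\mu b_i$. Set $j=a_i-nb_i$. We must show that $b_i\geq jq$, and we may assume $j\geq1$. By (\ref{adm}),
$$
b_i\geq(2j-1)\frac e{2r}.
$$
If $q=1$, then $e>r$ gives $b_i>j-\frac12$, so $b_i\geq j$. If $q\geq2$, then $e/(2r)>q-1$ gives
$$
b_i\geq(2j-1)(q-1)+1=jq+(j-1)(q-2)\geq jq .
$$
The claim is proved. Thus $A\leq\mu B\leq\mu(g-A)$, that is, $A\leq\mu g/(\mu+1)$.

\smallskip\noindent
{\bf Step 2.} {\it The value $d+1$ is attained.}

Call {\it comb} of genus $h$ a smooth rational curve, the spine, with $h$ elliptic tails attached. A line bundle of degree $c\geq0$ on the spine and trivial on the tails has $c+1$ independent sections. On the comb of genus $g$ take $c=d$. Since $0\leq t\leq\frac12$, the elliptic tails satisfy (\ref{bal}), so Remark~\ref{check}(A) applies. The comb is stable if $g\geq3$. If $g=2$ the spine is exceptional and has degree $d=1$. In both cases the line bundle is balanced.

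\smallskip\noindent
{\bf Step 3.} {\it In case (ii), the value $A:=\fl{\mu g/(\mu+1)}$ is attained if $A>d+1$.}

Put $B=g-A\geq1$, so that $A\leq\fl{\mu B}=nB+\fl{B/q}$. Form the list of pairs $(a,b)$ consisting of $\fl{B/q}$ copies of $(nq+1,q)$ and $B-q\fl{B/q}$ copies of $(n,1)$. They all satisfy (\ref{adm}), because $qr/e\geq\frac12$. Their sum is $(\fl{\mu B},B)$. Lowering some first entries, we get pairs $(a_i,b_i)$, $i=1,\dots,m$, which satisfy (\ref{adm}) and
$$
a_i\geq0,\qquad b_i\geq1,\qquad \sum a_i=A,\qquad \sum b_i=B .
$$
Let $g_i=a_i+b_i$, so that $\sum g_i=g$. Since $2t=d/(d+e)$, inequality (\ref{adm}) is equivalent to
$$
a_i\leq d_i:=\fl{t(2g_i-1)+\tfrac12}.
$$
Summing, we find $A\leq d+2t+m(\frac12-t)$. As $A>d+1$ and $t<\frac12$, we have $m\geq3$.

If $g_i\geq2$, let $T_i$ be a comb of genus $g_i$, let $L_i$ be the line bundle of Step 2 with $c=d_i$, and let $x_i$ be a smooth point of $T_i$ on the spine. If $g_i=1$, then $d_i=0$; let $(T_i,x_i)$ be an elliptic curve and let $L_i$ be trivial. In both cases $h^0(L_i(-x_i))=d_i$.

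Attach the $T_i$, at the points $x_i$, to $m$ distinct points of a smooth rational curve $C$. The result $X$ is stable of genus $g$. Let $L$ restrict to $L_i$ on $T_i$ and have degree $d-\sum d_i$ on $C$. Every node of $X$ cuts off either some $T_i$ or an elliptic tail of degree $0$. All of these satisfy (\ref{bal}), the former because $w_{T_i}=2g_i-1$. So $L$ is balanced, by Remark~\ref{check}(A). The sections of $L_i(-x_i)$ extend by zero to $X$, hence $h^0(X,L)\geq\sum d_i\geq A$.
\end{proof}

\subsection{Dependence on the genus and on the degree}
\begin{cor}
If $2\leq d\leq g-1$, then $M(g,d)\leq 2d-1$. Equality holds whenever $g\geq(2d-1)(3d-2)$.
\end{cor}
\begin{proof}
Only case (ii) of the theorem needs an argument. The pair $(a,b)=(nq+1,q)$ satisfies (\ref{adm}), so $a\leq 2a-1\leq 2db/e$. Hence $\mu\leq 2d/e$ and
$$
\frac{\mu g}{\mu+1}\leq\frac{2dg}{g-1+d}<2d .
$$
If $g\geq(2d-1)(3d-2)$, then $e>d$, so $n=0$, $r=d$ and $\mu g/(\mu+1)=g/(q+1)$. Moreover $q+1\leq(g+3d-2)/(2d)\leq g/(2d-1)$.
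\end{proof}

\begin{example}
As a function of $d$, the number $M(g,d)$ has large jumps. For instance $M(100,32)=33$, while $M(100,d)=50$ for $33\leq d\leq49$.
\end{example}

\section{Curves without separating nodes}\label{sconn}

Throughout this section $k\in\{2,3\}$ and $0<d\leq g-1$. We keep $e=g-1-d$, and set
$$
s:=\frac{g-1}d=\frac1{2t},\qquad \gamma:=\ce s,\qquad \ell:=\text{the least odd integer greater than } s .
$$
Note that $s\geq1$ and $\ell\geq3$.

\subsection{Upper bounds}
\begin{thm}\label{conn}
Let $X$ be a semistable curve with $k$-connected stabilization. Let $L$ be balanced of degree $d$, and assume $h^0(X,L)>d/2+1$.
\begin{enumerate}[(i)]
\item We have $h^0(X,L)\leq 2d/k$. If equality holds, then $2d/k$ divides $e$.
\item If $X$ is stable, then $\displaystyle h^0(X,L)\leq\frac{2d}k\cdot\frac\ell{\ell+1}$; in particular $\displaystyle h^0(X,L)\leq\frac{2d-1}k$.
\item If $X$ is stable, then $\displaystyle h^0(X,L)\leq\frac{g-1+2d}{\gamma+3}$.
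\end{enumerate}
\end{thm}
\begin{proof}
We use the notation of \ref{supp} and write $h=h^0(X,L)$. A nonempty $Z\subsetneq\Xt$ maps onto a proper subcurve of the stabilization, so $\delta_Z\geq k$.

\smallskip\noindent
{\bf Case 1:} $d<g-1$.

By Lemma~\ref{key} below and Lemma~\ref{dual},
$$
kh\leq\sum_i\big((k+1)a_i-1\big)\leq\sum_i u_i\leq\sum_i w_i/s\leq2d .
$$
If equality holds throughout, then $a_i=1$, $u_i=k$ and $w_i=ks$ for all $i$. So $ke/(2d)=(w_i-u_i)/2=b_i$ is an integer. This proves (i).

Now let $X$ be stable, so that $u_i=2d_{Y_i}-\delta_i$. Let $U$ run over the connected components of $(\bigcup Y_i)^c$, and put $v_U=2d_U+\delta_U$. Then
\begin{equation}\label{sums}
\sum_i\delta_i=\sum_U\delta_U,\qquad \sum_iu_i+\sum_Uv_U=2d .
\end{equation}
By (\ref{bal}) we have $0<w_U\leq s\,v_U<\ell\,v_U$. The integers $w_U$ and $\ell\, v_U$ both have the parity of $\delta_U$. Therefore
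\begin{equation}\label{U}
v_U\geq1,\qquad\delta_U\leq w_U+2\leq\ell\,v_U .
\end{equation}
Using (\ref{sums}), (\ref{U}), Lemma~\ref{key} and $k\leq\ell$, we get
$$
2d\geq\sum_i\Big(u_i+\frac{\delta_i}\ell\Big)\geq\sum_i\Big(ka_i+(a_i-1)+\frac k\ell\Big)\geq k\Big(1+\frac1\ell\Big)h ,
$$
which is (ii).

By (\ref{U}) we also have $\delta_U\leq w_U+2v_U$. So (\ref{sums}) gives
\begin{equation}\label{budget}
\sum_i(w_i+2u_i+\delta_i)\leq2g-2+4d .
\end{equation}
Lemma~\ref{key} gives $u_i\geq3a_i-1\geq 2a_i$. By (\ref{slope}), then, $b_i\geq(s-1)a_i>(\gamma-2)a_i$, so that $b_i\geq(\gamma-2)a_i+1$. Using Lemma~\ref{key} once more,
$$
w_i+2u_i+\delta_i=2u_i+(u_i+\delta_i)+2b_i\geq10a_i-2+2b_i\geq2(\gamma+3)a_i .
$$
Together with (\ref{budget}) this proves (iii).

\smallskip\noindent
{\bf Case 2:} $d=g-1$. Here $e=0$, $\gamma=1$ and $\ell=3$.

Sum (\ref{dec1}) over $i$ and use (\ref{neg}). We find pairwise disjoint connected subcurves $W\subseteq\Xt$ of positive genus such that $2h\leq\sum_W(g_W+1)$. Since $2h>g+1$, there are at least two of them, so $\delta_W\geq k$ for each. Then $k(g_W+1)/2\leq2g_W-2+k\leq w_W$. Summing gives $kh\leq2g-2=2d$, which is (i).

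If $X$ is stable, every component $C$ satisfies $\delta_C\leq w_C+2\leq3w_C$. Applying this to the components lying in no $W$, we obtain $\sum_W(w_W+\delta_W/3)\leq2g-2$. As $k\leq3$,
$$
\frac{2k}3(g_W+1)\leq2g_W-2+\frac{4k}3\leq w_W+\frac{\delta_W}3 .
$$
Hence $h\leq3d/(2k)$, which gives (ii) and (iii).
\end{proof}

\begin{lemma}\label{key}
In the situation of Theorem~\ref{conn}, assume $d<g-1$. Then, for every $i$,
$$
u_i+\delta_i\geq4a_i,\qquad u_i\geq(k+1)a_i-1,\qquad\delta_i\geq k .
$$
\end{lemma}
The first inequality is of the same nature as the bound in \cite[Theorem 1.1]{Ch}.
\begin{proof}
Let $W_j$ and $V$ be as in (\ref{dec2}). By (\ref{neg}), a connected component $T$ of $V$ satisfies $2\chi_T-w_T\leq-2-(\delta_T-2)=-\delta_T$. So $2\chi_V-w_V\leq-\sum_jW_j\cdot V$, and
\begin{equation}\label{dec3}
4a_i\leq u_i+\sum_jc_j,\qquad c_j:=4-\delta_{W_j}-W_j\cdot V .
\end{equation}
If $Y_i=\Xt$, then $u_i=2d$ and $a_i=h^0(X,L)$, so our assumption on $h^0(X,L)$ says that
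\begin{equation}\label{whole}
4a_i>u_i+4\qquad\text{if } Y_i=\Xt .
\end{equation}
By (\ref{dec3}) and (\ref{whole}), no $W_j$ equals $\Xt$. Thus $\delta_{W_j}\geq k$ for all $j$.

Since $\delta_{W_j}=W_j\cdot V+W_j\cdot Y_i^c$, we have $c_j=4-2\delta_{W_j}+W_j\cdot Y_i^c\leq W_j\cdot Y_i^c$. So (\ref{dec3}) gives $4a_i\leq u_i+\delta_i$. Adding the inequality $2a_i\leq u_i+2-\delta_i$ of (\ref{triv}), we get $u_i\geq3a_i-1$.

Let $k=3$. If $V\neq\emptyset$, every $W_j$ meets $V$, because $Y_i$ is connected; hence $c_j\leq0$ for all $j$. If $V=\emptyset$, there is a single $W_j$, and $c_j\leq1$. In either case $u_i\geq4a_i-1$.

It remains to see that $\delta_i\geq k$, which is clear unless $Y_i=\Xt$. In that case $\delta_i\geq4a_i-u_i>4$ by (\ref{whole}).
\end{proof}

\subsection{Extremal curves}
Let $N_k(g,d)$ be the maximum of $h^0(X,L)$ for $X$ stable and $k$-connected of genus $g$, and $L$ balanced of degree $d$. Smooth hyperelliptic curves show that $N_k(g,d)\geq\fl{d/2}+1$.

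\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item If $2d/k$ is an integer dividing $e$, there is a balanced $L$ of degree $d$ with $h^0(X,L)=2d/k$, on a semistable curve $X$ of genus $g$ with $k$-connected stabilization.
\item If $g\geq4d^2$, then $N_k(g,d)=\max\{\fl{d/2}+1,\ \fl{(2d-1)/k}\}$.
\item If $s$ is an odd integer and $k(s+3)$ divides $2d$, then
$$
N_k(g,d)=\max\Big\{\fl{d/2}+1,\ \frac{2d}k\cdot\frac\ell{\ell+1}\Big\}.
$$
\item Let $A=\fl{(g-1+2d)/(\gamma+3)}$ and $\rho=\gamma d-(g-1)$. If $\rho\geq10(d-A)$, then $N_2(g,d)=A$.
\end{enumerate}
\end{thm}

\begin{remark}
For fixed $d$ and $\gamma\geq2$ there are $d$ possible genera, corresponding to $\rho=0,\dots,d-1$. We have $d-A=\ce{(d+\rho)/(\gamma+3)}<1+2d/\gamma$. So the proportion of these genera not covered by (iv) is at most $11/d+20/\gamma$.
\end{remark}

\begin{proof}
(i) Put $A=2d/k$. If $k=2$, let $\Gamma$ be a cycle with $A$ vertices. If $k=3$, then $A$ is even; let $\Gamma$ be the same cycle together with the $A/2$ edges joining opposite vertices. In both cases $\Gamma$ is $k$-valent and $k$-edge-connected, with $d$ edges. Replace each vertex by a smooth curve of genus $1+e/A$ and each edge by an exceptional component. The resulting curve $X$ has $w_X=2e+2d=2g-2$. Let $L$ be trivial on $\Xt$ and of degree $1$ on the exceptional components. Then $h^0(X,L)=A$. Moreover $u_Z=2t\,w_Z$ for every $Z\subseteq\Xt$, so $L$ is balanced by Lemma~\ref{dual}.

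\smallskip
In the other three parts the upper bound comes from Theorem~\ref{conn}. To reach a value $A$ we build a curve with $A$ pairwise disjoint smooth components $Y$, and a line bundle with
\begin{equation}\label{petal}
L_Y=\OO_Y(Y\cap Y^c)
\end{equation}
on each of them. Every such $Y$ supports a section of $L$, so $h^0(X,L)\geq A$.

\smallskip
(ii) Let $A=\fl{(2d-1)/k}$. Let $z$ be the least integer with $z\geq ks$ and $z\equiv k \pmod 2$. Since $(k+2)A\leq4d-2\leq s$, we have
$$
2g-2-Az\geq2ds-A(ks+2)\geq s-2A\geq kA ,
$$
and the left side has the parity of $kA$. So there is a stable curve $X$ of genus $g$ made of a smooth curve $U$ and of $A$ disjoint smooth curves $Y$ with $Y\cdot U=k$ and $w_Y=z$. It is $k$-connected. Let $L$ satisfy (\ref{petal}) and $d_U=d-kA$. We have
$$
0\leq \frac k2-\frac1s\leq d_Y-t\,w_Y\leq \frac k2 .
$$
Distribute $d_Y-t\,w_Y$ equally among the $k$ branches on $Y$. The condition of Remark~\ref{check}(B) then holds on $U$ too, because $d-t\,w_X=0$. So $L$ is balanced.

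\smallskip
(iii) Here $\ell=s+2$. Put $n=2d/(s+3)$, a multiple of $k$. The value to be reached is $A=n\ell/k\geq n$. Take smooth rational curves $U_j$, $j\in\Z/n$, and smooth curves $Y_1,\dots,Y_A$ of genus $1+k(s-1)/2$. For $i\leq n$, join $Y_i$ by one node to each of $U_i,\dots,U_{i+k-1}$. Join each remaining $Y_i$ to $\bigcup U_j$ by $k$ nodes, in such a way that every $U_j$ carries $\ell$ nodes in all. Then $w_{Y_i}=ks$ and $w_{U_j}=s$, so $X$ is stable and $w_X=2sd=2g-2$.

Let $Z\subsetneq X$ be nonempty. If $Z$ contains all the $U_j$, or none, then clearly $\delta_Z\geq k$. Otherwise, for at least $k$ values of $i\leq n$, the curves $U_i,\dots,U_{i+k-1}$ lie neither all in $Z$ nor all in $Z^c$. Each corresponding $Y_i$ contains a point of $Z\cap Z^c$. So $X$ is $k$-connected.

Let $L$ satisfy (\ref{petal}) and $d_{U_j}=-(s+1)/2$. It has degree $d$. It is balanced by Remark~\ref{check}(B), with the number $\frac12$ on every branch lying on some $Y_i$.

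\smallskip
(iv) Since $\gamma+3>s+2$, we have $A<d$. Hence $d>\rho\geq10(d-A)\geq10$, and in particular $A>d/2+1$. Put
$$
\epsilon=\gamma-s=\frac\rho d,\qquad n=2(d-A),\qquad R=g-1+2d-(\gamma+3)A,\qquad x=\frac dn-1,
$$
and $c=\fl x$. Then $0<\epsilon<1$ and $R\geq0$. The hypothesis says that $d/n\geq5/\epsilon$, so
\begin{equation}\label{cap}
\epsilon c>5-2\epsilon>2+\epsilon .
\end{equation}
In particular $c\geq3$. As $nx\in\Z$, we can define, for $j\in\Z/n$,
$$
D_j=1+2\big(\fl{jx}-\fl{(j-1)x}\big),\qquad R_j=\fl{jR/n}-\fl{(j-1)R/n}.
$$
We have $D_j\in\{2c+1,2c+3\}$, $\sum D_j=n(2x+1)=2A$, and $\sum R_j=R$.

Form a graph with vertex set $\Z/n$, recalling that $n$ is even. Join $j$ to $j+1$ by a bundle of $c_j$ edges, where $c_j=c$ for $j$ odd and $c_j=c+1$ for $j$ even. Add a loop at $j$ if $D_j=2c+3$. This graph has $A$ edges and no bridges, and the vertex $j$ has valence $D_j$. Replace the vertex $j$ by a smooth curve $U_j$ of genus $R_j$. Replace each edge by a smooth curve $Y$ of genus $\gamma$, attached by one node at each end. We get a stable curve $X$ without separating nodes, with
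$$
w_X=2\gamma A+2R-2n+2A=2g-2 .
$$
Let $L$ satisfy (\ref{petal}) and $d_{U_j}=(1-D_j)/2$. Its degree is $A+n/2=d$.

We check that $L$ is balanced by Remark~\ref{check}(B). Writing $\{\cdot\}$ for the fractional part, set
$$
\Phi_j=2\{jR/n\}+2(1+\epsilon)\{jx\}-(2+\epsilon).
$$
By (\ref{cap}), $|\Phi_j|\leq\epsilon c_j$. If $Y$ belongs to the bundle from $j$ to $j+1$, assign to its branches at $U_j$ and at $U_{j+1}$ the numbers
$$
\tfrac12-t(\epsilon+\Phi_j/c_j)\qquad\text{and}\qquad\tfrac12-t(\epsilon-\Phi_j/c_j)
$$
respectively. If $Y$ comes from a loop, assign $\frac12-t\epsilon$ to both branches. All these numbers lie in $[-\frac12,\frac12]$, and on each $Y$ they add up to $1-2t\epsilon=2-2t\gamma=d_Y-t\,w_Y$. The opposite numbers on $U_j$ add up to $-D_j/2+t(\epsilon D_j+\Phi_j-\Phi_{j-1})$. This equals $d_{U_j}-t\,w_{U_j}$ exactly when
$$
\Phi_j-\Phi_{j-1}=s+2-2R_j-(1+\epsilon)D_j .
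$$
By definition, $\Phi_j-\Phi_{j-1}=2(R/n-R_j)+(1+\epsilon)(2A/n-D_j)$. So the condition reduces to $R+(1+\epsilon)A=(s+2)(d-A)$, which holds by the definition of $R$.
\end{proof}

\section{Applications}

\subsection{The range of Clifford's inequality}
Our first application covers both curves with two components, treated in \cite[\S3.2]{Ca}, and curves with $4$-connected stabilization. For the latter it is the balanced counterpart of \cite[Theorem B]{FT}.

\begin{cor}\label{two}
Let $X$ be semistable. Assume that $X$ does not contain two disjoint connected subcurves of positive genus, each meeting its complement in at most three points. Then $h^0(X,L)\leq d/2+1$ for every balanced $L$ of degree $d$ with $0<d<2g-2$.
\end{cor}
\begin{proof}
By Lemma~\ref{dual}(ii) we may assume $d\leq g-1$. Sum (\ref{dec2}) over $i$, using (\ref{neg}) and (\ref{slope}). We get $4h^0(X,L)\leq2d+\sum_W(4-\delta_W)$ for some pairwise disjoint connected subcurves $W$ of positive genus. At most one term of the sum is positive, and it is at most $4$.
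\end{proof}

\begin{cor}\label{range}
\begin{enumerate}[(i)]
\item Let $d,k\geq1$. Clifford's inequality holds for all balanced line bundles of degree $d$, on all $k$-connected stable curves of all genera $g>d$, exactly in the following cases:
$$
k=2,\ d\leq4;\qquad k=3,\ d\leq10\text{ or }d=12;\qquad k\geq4 .
$$
\item On $3$-connected stable curves it holds whenever $(g-1)/3<d<5(g-1)/3$. It can fail at both endpoints.
\end{enumerate}
\end{cor}
\begin{proof}
For $k=1$ use Theorem~\ref{main}, and for $k\geq4$ use Corollary~\ref{two}. For $k=2,3$, by Theorems~\ref{conn}(ii) and \ref{sharp}(ii), the condition is $\fl{(2d-1)/k}\leq\fl{d/2}+1$. This gives the list in (i).

For (ii) we may assume $d\leq g-1$, by duality. If $d>(g-1)/3$ then $\ell=3$. A violation of Clifford's inequality would then give $h^0(X,L)\leq d/2$ by Theorem~\ref{conn}(ii), which is absurd. On the other hand $N_3(82,27)=15$ by Theorem~\ref{sharp}(iii).
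\end{proof}

\subsection{Open unions of strata}
We finally show that Lemma~\ref{dec} loses nothing, provided that nodes are allowed to be smoothed. Let $X$ be any connected curve and $\md$ any multidegree on it. Define
$$
H(X,\md):=\max\Big\{d_Y-\frac{w_Y+\delta_Y}2+\sum_j\big(g_{W_j}-\ce{p_j/2}\big)\Big\}.
$$
The maximum is over all subcurves $Y\subseteq X$ and all families of pairwise disjoint connected subcurves $W_j\subseteq Y$ such that $p_j:=d_{W_j}-W_j\cdot Y^c$ lies between $0$ and $2g_{W_j}-2$. Both $Y$ and the family may be empty. This number depends only on $\md$ and on the genus-weighted dual graph of $X$.

Write $(X',\md')\geq(X,\md)$ if the weighted dual graph of $X'$ is obtained from that of $X$ by contracting a set of edges, and $\md'$ is the induced multidegree.

\begin{thm}\label{open}
$H(X,\md)$ is the maximum of $h^0(X',L')$, taken over all $(X',\md')\geq(X,\md)$ and all line bundles $L'$ of multidegree $\md'$ on $X'$.
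\end{thm}
\begin{proof}
Given $L'$, let $Y\subseteq X'$ be the union of the components on which some section is not identically zero. Lemma~\ref{dec}, applied to $L'_Y(-Y\cap Y^c)$, gives $h^0(X',L')\leq H(X',\md')$. Subcurves of $X'$ correspond to subcurves of $X$ with the same numerical invariants, so $H(X',\md')\leq H(X,\md)$.

Conversely, let $Y$ and the $W_j$ compute $H(X,\md)$. Form $X'$ by replacing each $W_j$ with a smooth double cover of $\PP$ of the same genus, and keep the same names for the corresponding subcurves. On the new $W_j$ there is a line bundle $P_j$ of degree $p_j$ with $h^0(P_j)\geq\fl{p_j/2}+1$, that is, $h^1(P_j)\geq g_{W_j}-\ce{p_j/2}$. Choose $L'$ of multidegree $\md'$ so that $P=L'_Y(-Y\cap Y^c)$ restricts to $P_j$ on each $W_j$. Since $P$ surjects onto $\bigoplus P_j$,
$$
h^0(X',L')\geq\chi(P)+h^1(P)\geq\chi(P)+\sum_jh^1(P_j)\geq H(X,\md).
$$
\end{proof}

Contracting edges preserves stability, $k$-connectedness and the inequalities (\ref{bal}). Hence, for all $g$ and $d$, the number $N_k(g,d)$ is the maximum of $H(X,\md)$ over the finitely many $k$-connected stable graphs of genus $g$ and their balanced multidegrees of total degree $d$. In particular it does not depend on the ground field. The same holds for every open union of strata of $\overline M_g$. This contrasts with the algebraic rank of a divisor on a single graph, which may depend on the field \cite{Len}.

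\end{document}
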